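\documentclass[journal]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\cset}[1]{\mathcal{#1}^{\textnormal{c}}}
\newcommand{\Dk}{\widetilde{\mathcal D}_k}
\newcommand{\E}{\mathrm{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Simple Proof of the Short Message\\Noisy Network Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou and Kramer showed that short message noisy network coding (SNNC) with
backward decoding achieves the noisy network coding rates in memoryless
networks with a multicast message at every node. A self-contained proof is
given whose only probabilistic tools are the law of large numbers and the
inequalities of Markov and Jensen. It differs from the earlier proof in three
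ways. First, the decoder is not told the last quantization indices. It starts
from the list of all indices, and this list contracts by itself, so that
multihopping and its connectivity assumption disappear. Second, the nodes to
be decoded are found by maximizing one set function, and no constraints have
to be eliminated. Third, likelihood ratios replace typical sequences and the
lemmas about them. The same one-block estimate also gives the rates of sliding
window decoding and of long message coding.
\end{abstract}

\begin{IEEEkeywords}
Backward decoding, list decoding, network coding, relaying.
\end{IEEEkeywords}

\section{Introduction}

{\em Noisy network coding} (NNC) carries the compress-forward strategy of
\cite{CEG} over to general networks: every node quantizes what it hears in one
block and uses the quantization index to pick its codeword for the next block.
The messages can be encoded in two ways.
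\begin{itemize}
\item \textbf{Long messages} (LNNC) are repeated in every block and decoded
from all blocks jointly \cite{ADT,LKEC}.
\item \textbf{Short messages} (SNNC) change from block to block and are
decoded with a sliding window \cite{YA} or backwards \cite{WX,KH,HK}.
\end{itemize}
Wu and Xie \cite{WX} proved that backward decoding attains the LNNC rates when
there is one source. Hou and Kramer \cite[Theorem~1]{HK} simplified the
argument and extended it to one multicast message per node. Theirs is the
simplest proof of that theorem known to us, and it is the work closest to this
paper.

The proof in \cite{HK} combines a union bound for one block with three further
pieces.
\begin{itemize}
\item \textbf{Initialization.} The last quantization indices are flooded
through the network by multihopping. This takes a second family of codes, the
channel coding theorem, and an assumption on the link capacities.
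\item \textbf{Extra constraints.} The union bound produces more rate
constraints than the theorem has. They are removed by an iterative argument
quoted from \cite[Sec.~IV-C]{YA}.
\item \textbf{Typicality.} One needs the covering lemma, a joint typicality
lemma, and a Markov lemma step to show that separately chosen quantization
words are jointly typical (see \cite{EK} for these tools).
\end{itemize}

Our goal is a proof that needs none of the three. We keep the codebooks of
\cite{HK} and use the following methods.
\begin{itemize}
\item The decoder passes a {\em list} of indices from each block to the one
before it. The union bound that the decoder needs anyway shows that the list
shrinks to the true indices. Initialization thus becomes part of the decoding.
\item Each destination decodes a {\em smallest maximizer} of a set function.
All constraints then hold by the definition of a maximizer.
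\item Quantizers and decoders use {\em likelihood ratios}. Jensen's inequality
handles the true words and Markov's inequality handles the wrong ones.
\end{itemize}

These methods have precedents. The stochastic quantizer and its analysis by
Jensen's inequality are due to Yassaee, Aref and Gohari \cite{YAG}; see also
the likelihood encoder of \cite{SCP}. Threshold decoding goes back to
\cite{Shannon}. Extra blocks without messages are used in \cite{WX}, where
they are decoded jointly. Our list recursion is a per-block form of that idea,
and it rests on the observation in \cite{LKEC} that the bound for a block
depends only on which {\em inputs} are wrong. Extremal sets of rate functions
appear in \cite{MK} for interference and in \cite{WX} for relaying. What we
add is the way these ideas are put together. No coding theorem or lemma from
the cited papers is used in the proof.

Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:main} states
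the theorem and proves it for backward decoding. Section~\ref{sec:disc} treats
the other two decoders and compares the proof with earlier ones.
Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Random Variables}

We mostly follow the notation of \cite{HK}. Logarithms have base two, and
$[a]=\{1,\dots,\lceil a\rceil\}$. For a set $\set S$ of nodes,
$X_{\set S}=[X_i:i\in\set S]$ is a tuple, while $R_{\set S}=\sum_{i\in\set S}R_i$
is a sum of rates. Bold letters are strings of length $n$. When $P$ has bold
arguments it means the $n$-fold product of the corresponding single-letter
distribution. Alphabets are finite, except in Section~\ref{sec:gauss}.

\subsection{Memoryless Networks}

The nodes $\set K=\{1,\dots,K\}$ share a memoryless channel
$P(y_{\set K}|x_{\set K})$. Node $i$ has a uniformly distributed message of
rate $R_i$ for the nodes in $\set D_i\subseteq\set K\setminus\{i\}$, and the
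messages are independent. Node $k$ therefore wants the messages of the nodes in
\[
\Dk=\{i\in\set K:k\in\set D_i\}.
\]
We call $k$ a {\em destination} if $\Dk\neq\emptyset$.

\subsection{Encoders and Decoders}

Each input symbol of a node is a function of its message and its past outputs.
A destination forms its estimates from its own message and all its outputs. A
rate tuple is {\em achievable} if there are codes with at least these rates
for which the probability that some estimate is wrong is arbitrarily small.

The rate bounds are computed for a joint distribution
\begin{equation}
\label{eq:dist}
P(t)\Big[\prod_{i\in\set K}P(x_i|t)P(\hat y_i|x_i,y_i,t)\Big]
P(y_{\set K}|x_{\set K}).
\end{equation}
For each node $k$, let $\set K_k$ be any set with
$\{k\}\cup\Dk\subseteq\set K_k\subseteq\set K$. For
$\set S\subseteq\set K_k\setminus\{k\}$ put $\cset S=\set K_k\setminus\set S$
and
\begin{align}
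I^{\set K_k}_{\set S}(k|T)
&=I(X_{\set S};\hat Y_{\cset S}Y_k|X_{\cset S}T)\notag\\
&\quad-I(\hat Y_{\set S};Y_{\set S}|X_{\set K_k}\hat Y_{\cset S}Y_kT).
\label{eq:cut}
\end{align}

\section{Main Result and Proof}
\label{sec:main}

\begin{theorem}[{\cite[Theorem~1]{HK}}]
\label{thm:main}
Consider a $K$-node memoryless network with a multicast message at each node.
Fix a distribution \eqref{eq:dist} and sets $\set K_k$, and suppose that the
non-negative rates $R_1,\dots,R_K$ satisfy
\begin{equation}
\label{eq:region}
R_{\set S}<I^{\set K_k}_{\set S}(k|T)
\end{equation}
for all $k$ and all $\set S\subseteq\set K_k\setminus\{k\}$ with
$\set S\cap\Dk\neq\emptyset$. Then SNNC with backward decoding achieves
$(R_1,\dots,R_K)$. So do SNNC with sliding window decoding and LNNC with joint
decoding.
\end{theorem}

\begin{remark}
The claim about backward decoding is the one proved in \cite{HK}, and it is
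the subject of this section. The other two claims are quoted there from earlier
work such as \cite{YA,LKEC}. We derive them in Sections~\ref{sec:window}
and~\ref{sec:long}. As in \cite{HK}, all three are achievability statements.
\end{remark}

\subsection{Encoding}
\label{sec:enc}

Let $\epsilon>0$ be a constant that is chosen in Section~\ref{sec:set}. Write
\[
U_i=(X_i,\hat Y_i),\quad r_i=I(\hat Y_i;Y_i|X_iT),\quad \hat R_i=r_i+\epsilon
\]
and fix an integer $M$ with $M\epsilon>\hat R_{\set K}$. We use $B+M$ blocks
of length $n$. Node $i$ has a short message $w_{ij}\in[2^{nR_i}]$ in each
block $j\le B$, and it sets $w_{ij}=1$ in the last $M$ blocks. All blocks are
encoded in the same way. The numbers $B$ and $M$ stay fixed as $n\to\infty$.

{\em Random Code:} Do the following independently for each block $j$. Draw a
time-sharing string $\mathbf t_j$ from $P(\mathbf t)$. Then, independently for
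each node $i$ and each {\em label}
\[
m=(w,l')\in[2^{nR_i}]\times[2^{n\hat R_i}],
\]
draw a {\em page} that consists of
\begin{itemize}
\item one input word $\mathbf x_{ij}(m)$ from $P(\mathbf x_i|\mathbf t_j)$;
\item quantization words $\hat{\mathbf y}_{ij}(l|m)$, $l\in[2^{n\hat R_i}]$,
drawn independently from $P(\hat{\mathbf y}_i|\mathbf x_{ij}(m),\mathbf t_j)$.
\end{itemize}
For each $m$ and $l$, the pair
$\mathbf u_{ij}(m,l)=(\mathbf x_{ij}(m),\hat{\mathbf y}_{ij}(l|m))$ then has
the distribution $P(\mathbf u_i|\mathbf t_j)$.

{\em Encoding:} In block $j$, node $i$ opens the page with the label
$m_{ij}=(w_{ij},l_{i(j-1)})$, where $l_{i0}=1$. It sends the input word
$\mathbf x_i$ of that page and receives $\mathbf y_i$. It then gives each
quantization word $\hat{\mathbf y}_i$ of the page the weight
\begin{equation}
\label{eq:rho}
\rho_i=\frac{P(\hat{\mathbf y}_i|\mathbf x_i,\mathbf y_i,\mathbf t_j)}
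{P(\hat{\mathbf y}_i|\mathbf x_i,\mathbf t_j)}
\end{equation}
and picks the index $l_{ij}$ at random with probability proportional to the
weight, or uniformly if all weights are zero. The pairs
$\mathbf u_{ij}(m_{ij},l_{ij})$ are the {\em true words} of block $j$.

\subsection{Backward Decoding}
\label{sec:dec}

Fix a destination $k$ and let $V=(T,U_k,Y_k)$. Node $k$ knows the
corresponding string $\mathbf v_j$ of every block. It decodes the nodes in a
set $\set A$, $\Dk\subseteq\set A\subseteq\set K\setminus\{k\}$, such that
\begin{equation}
\label{eq:all}
R_{\set S}+\hat R_{\set S}+\epsilon<
\sum_{i\in\set S}H(U_i|T)-H(U_{\set S}|U_{\set A\setminus\set S}V)
\end{equation}
for all nonempty $\set S\subseteq\set A$. Section~\ref{sec:set} shows that
such a set exists.

We say that $\mathbf u_{\set A}$ {\em passes} in block $j$ if
\begin{equation}
\label{eq:test}
\lambda_{\set S}:=
\frac{P(\mathbf u_{\set S}|\mathbf u_{\set A\setminus\set S},\mathbf v_j)}
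{\prod_{i\in\set S}P(\mathbf u_i|\mathbf t_j)}
\ge 2^{n(R_{\set S}+\hat R_{\set S}+\epsilon)}
\end{equation}
for all nonempty $\set S\subseteq\set A$. An undefined ratio counts as zero.

The decoder starts with the list $\set L_{B+M}$ of {\em all} index tuples
$l_{\set A}$. For $j=B+M,\dots,1$ it takes two actions.
\begin{itemize}
\item It finds the {\em survivors} of block $j$. These are the label tuples
$m_{\set A}=(w_{\set A},l'_{\set A})$ for which
$[\mathbf u_{ij}(m_i,l_i):i\in\set A]$ passes for some
$l_{\set A}\in\set L_j$.
\item It collects the parts $l'_{\set A}$ of the survivors in the list
$\set L_{j-1}$.
\end{itemize}
For $j\le B$ it outputs the messages $w_{\set A}$ of the survivor if there is
exactly one, and it declares an error otherwise.

{\em Error Probability:} We show that the true label tuple survives and that,
for $j\le B+1$, nothing else does.

{\em Step 1: The true words pass.} Fix a block and drop its index. The labels
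are determined before the codebook of the block is used. Hence
$(\mathbf T,\mathbf X_{\set K},\mathbf Y_{\set K})$ is i.i.d.\ according to
\eqref{eq:dist}, and given these strings the nodes quantize independently.
Node $i$ has $J=\lceil 2^{n\hat R_i}\rceil$ quantization words. Given the
strings, the probability that it ends up with a word $\hat{\mathbf y}_i$ of
weight $\rho_i>0$ is
\begin{align}
&J\,P(\hat{\mathbf y}_i|\mathbf x_i,\mathbf t)\,
\E\left[\frac{\rho_i}{\rho_i+Z}\right]\notag\\
&\quad\overset{(a)}{\ge}
\frac{J\,P(\hat{\mathbf y}_i|\mathbf x_i,\mathbf t)\,\rho_i}{\rho_i+J}
\overset{(b)}{\ge}
\frac{P(\hat{\mathbf y}_i|\mathbf x_i,\mathbf y_i,\mathbf t)}
{1+2^{-n\hat R_i}\rho_i}
\label{eq:jensen}
\end{align}
where $Z$ is the total weight of the other $J-1$ words, and where
\begin{itemize}
\item[(a)] is Jensen's inequality with $\E[Z]\le J$, since each weight has
mean one;
\item[(b)] uses \eqref{eq:rho} and $J\ge 2^{n\hat R_i}$.
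\end{itemize}
The lower bound is trivially valid if $\rho_i=0$. Multiplying over the nodes
and summing over the strings that pass, we find that the true words pass with
probability at least
\begin{equation}
\label{eq:true}
\E\left[\frac{1\{\mathbf U_{\set A}\text{ passes}\}}
{\prod_{i\in\set K}\big(1+2^{-n\hat R_i}\rho_i\big)}\right]
\end{equation}
where now {\em all} strings are i.i.d.\ according to \eqref{eq:dist}. By the
law of large numbers, $\frac1n\log\rho_i$ tends in probability to
$r_i<\hat R_i$, and $\frac1n\log\lambda_{\set S}$ tends to the right side of
\eqref{eq:all}. The ratio in \eqref{eq:true} lies in $[0,1]$ and tends to one
in probability, so its mean tends to one.

Thus, with probability tending to one, the true words pass in all $B+M$
blocks. In that event, backward induction on $j$ shows that $\set L_j$
contains the true indices and that the true label tuple survives block $j$.

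{\em Step 2: Few wrong labels survive.} Let $N_j$ be the number of survivors
of block $j$ other than the true label tuple. Condition on everything in the
experiment except the unopened pages of block $j$. No encoder reads these
pages, so they remain independent and keep their distribution given
$\mathbf t_j$. The conditioning fixes $\mathbf v_j$, the true labels and the
opened pages. It also fixes $\set L_j$, which is computed from later blocks.

Take any $l_{\set A}\in\set L_j$, true or not, and a label tuple $m_{\set A}$
that is wrong exactly at the nodes in $\set S\neq\emptyset$. The words
$\mathbf u_i=\mathbf u_{ij}(m_i,l_i)$ with $i\in\set A\setminus\set S$ lie on
opened pages and are fixed. Those with $i\in\set S$ lie on unopened pages and
have the distribution $\prod_{i\in\set S}P(\mathbf u_i|\mathbf t_j)$, which is
the denominator in \eqref{eq:test}. So $\lambda_{\set S}$ has mean at most
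one, and by Markov's inequality the words pass with probability at most
\begin{equation}
\label{eq:markov}
2^{-n(R_{\set S}+\hat R_{\set S}+\epsilon)}.
\end{equation}
There are at most $4^{|\set S|}2^{n(R_{\set S}+\hat R_{\set S})}$ such label
tuples, where the first factor accounts for rounding. We sum over these
tuples, over $\set S$ and over $l_{\set A}\in\set L_j$, and then remove the
conditioning. The result is
\begin{equation}
\label{eq:contract}
\E[N_j]\le\gamma\,\E\big[|\set L_j|\big],\qquad \gamma=5^K2^{-n\epsilon}.
\end{equation}

{\em Step 3: The list contracts.} We have $|\set L_{j-1}|\le 1+N_j$ and
$|\set L_{B+M}|\le 2^K2^{n\hat R_{\set K}}$. Let $n$ be so large that
$\gamma<1$. For $j\le B+1$ we can apply \eqref{eq:contract} to at least $M$
blocks in turn, which gives
\begin{equation}
\label{eq:final}
\E[N_j]\le\frac{\gamma}{1-\gamma}+\gamma^M2^K2^{n\hat R_{\set K}}.
\end{equation}
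This tends to zero because $M\epsilon>\hat R_{\set K}$.

Steps 1 and 3 and a union bound over the blocks and destinations show that the
error probability tends to zero. This probability is an average over the
codebooks and the random numbers of the quantizers, so some fixed choice of
them does at least as well.

\subsection{Choosing the Decoded Set}
\label{sec:set}

It remains to find $\set A$ and $\epsilon$. For
$\set E\subseteq\set K_k\setminus\{k\}$ define
\[
G(\set E)=\sum_{i\in\set E}\big[H(U_i|T)-r_i-R_i\big]-H(U_{\set E}|V).
\]
For $\set S\subseteq\set E$, the chain rule gives
\begin{align}
G(\set E)-G(\set E\setminus\set S)
&=\sum_{i\in\set S}\big[H(U_i|T)-r_i-R_i\big]\notag\\
&\quad-H(U_{\set S}|U_{\set E\setminus\set S}V).
\label{eq:diff}
\end{align}
For the full set $\set E=\set K_k\setminus\{k\}$, this difference equals
$I^{\set K_k}_{\set S}(k|T)-R_{\set S}$. To see this, note that
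$H(U_i|T)-r_i=H(X_i|T)+H(\hat Y_i|X_iY_iT)$. By \eqref{eq:dist} and the chain
rule we therefore have
\begin{align*}
\sum_{i\in\set S}\big[H(U_i|T)-r_i\big]
&=H(X_{\set S}|X_{\cset S}T)\\
&\quad+H(\hat Y_{\set S}|Y_{\set S}X_{\set K_k}\hat Y_{\cset S}Y_kT)\\
H(U_{\set S}|U_{\set E\setminus\set S}V)
&=H(X_{\set S}|X_{\cset S}\hat Y_{\cset S}Y_kT)\\
&\quad+H(\hat Y_{\set S}|X_{\set K_k}\hat Y_{\cset S}Y_kT)
\end{align*}
and subtracting gives \eqref{eq:cut}.

Now let $\set A$ be a maximizer of $G$ with the fewest elements.
\begin{itemize}
\item By \eqref{eq:region}, a set that misses a node of $\Dk$ has a smaller
value of $G$ than the full set. Hence $\Dk\subseteq\set A$.
\item No proper subset of $\set A$ is a maximizer. Hence
$G(\set A)-G(\set A\setminus\set S)>0$ for all nonempty
$\set S\subseteq\set A$.
\end{itemize}
Choose $\epsilon>0$ so that these finitely many differences, taken over all
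destinations, exceed $K\epsilon$. Since $|\set S|+1\le K$, the identity
\eqref{eq:diff} with $\set E=\set A$ yields \eqref{eq:all}.

We have achieved the rates $R_iB/(B+M)$ for every $B$, where $M$ does not
depend on $B$. The inequalities \eqref{eq:region} are strict, so they also
hold for the rates $(1+\eta)R_i$ with some $\eta>0$. Using these rates and
$B\ge M/\eta$ achieves $(R_1,\dots,R_K)$. This proves
Theorem~\ref{thm:main} for backward decoding.
\hfill$\blacksquare$

\begin{remark}
By \eqref{eq:final} with $j=B+1$, the list $\set L_B$ consists of the true
indices alone with probability tending to one, and the same holds for all
later steps of the decoder. In the $B$ message blocks we thus have ordinary
backward decoding, in which one index tuple is handed from block to block.
\end{remark}

\section{Discussion}
\label{sec:disc}

\subsection{Sliding Window Decoding}
\label{sec:window}

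Nothing in Section~\ref{sec:dec} requires the recursion to start in the last
block. To decode block $j$, node $k$ may start with the full list in block
$j+M$ and work back to block $j$. Steps 1 to 3 apply with $j$ in place of $B$.
This is a sliding window decoder with a window of $M+1$ blocks, and it proves
the second claim of Theorem~\ref{thm:main}.

The decoder is not that of \cite{YA}, and it needs no offset encoding. The
price is that $M$ grows as the rates approach the boundary of
\eqref{eq:region}, whereas the window in \cite{YA} depends only on the number
of nodes.

\subsection{Joint Decoding of Long Messages}
\label{sec:long}

For LNNC use $B\ge M$ blocks in total. Node $i$ has one message
$w_i\in[2^{nBR_i}]$ and uses the label $(w_i,l_{i(j-1)})$ in block $j$. The
pages, the quantizers and the test \eqref{eq:test} are as before. For each
candidate $w_{\set A}$, node $k$ runs the recursion from the full list
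$\set L_B$ with the message part of the labels held at $w_{\set A}$. It accepts
the candidate if $\set L_0\neq\emptyset$, that is, if some sequence of indices
makes it pass in all blocks. By Step 1, the true candidate is accepted with
probability tending to one.

Consider a candidate that is wrong exactly at the nodes in
$\set W\neq\emptyset$. Each of its label tuples is wrong on some set
$\set S\supseteq\set W$, and at most $2^{|\set S|}2^{n\hat R_{\set S}}$ tuples
belong to a given $\set S$. Summing \eqref{eq:markov} as in Step 2 gives
\[
\E\big[|\set L_{j-1}|\big]\le\gamma\,2^{-nR_{\set W}}\,\E\big[|\set L_j|\big].
\]
There are at most $2^K$ sets $\set W$, each with at most $2^K2^{nBR_{\set W}}$
candidates. The mean number of wrong candidates that are accepted is therefore
at most $4^K\gamma^B2^K2^{n\hat R_{\set K}}$, which tends to zero. This proves
the last claim of Theorem~\ref{thm:main}.

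\subsection{Multihopping}

The initialization in \cite{HK} sends the last indices along paths of links
with positive capacity. Here the capacity of the link from $i$ to $j$ is that
of the channel from $X_i$ to $Y_j$ with the other inputs frozen at their best
values. Our proof does not assume that such paths exist, and they may be
absent even when \eqref{eq:region} allows positive rates.

\begin{example}
Node 1 has a message for node 4, and nodes 2 and 3 are relays. The inputs
$X_1,X_2,X_3$ are bits, the noise $Z$ is a uniform bit, $Y_1$ is constant, and
\[
Y_2=X_1,\qquad Y_3=Z,\qquad Y_4=(X_2\oplus Z,\,X_3).
\]
Every link that leaves node 2 has capacity zero, so its last index cannot be
multihopped. Take $\set K_4=\set K$, uniform inputs, $\hat Y_2=Y_2$,
$\hat Y_3=Y_3$, and constant $T,X_4,\hat Y_1,\hat Y_4$. The sets
$\set S=\{1\}$, $\{1,2\}$, $\{1,3\}$, $\{1,2,3\}$ give the values $1,1,2,1$ in
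\eqref{eq:cut}. Backward decoding thus achieves every $R_1<1$.
\end{example}

\subsection{Decodable Sets}

The extra constraints of \cite{HK} are those for the sets $\set S$ that do not
meet $\Dk$. In \cite{YA,HK} one finds a violated constraint, treats its nodes
as noise, checks that the required rates are preserved, and repeats. In
\cite{WX} a largest decodable set is constructed through a sequence of lemmas.
By \eqref{eq:diff}, every constraint for every set of decoded nodes is a
difference of two values of the same function $G$. A single maximization
therefore settles all of them, and neither submodularity nor the uniqueness of
a decodable set is needed.

\subsection{Gaussian Networks}
\label{sec:gauss}

The proof never counts letters. It applies unchanged when the variables have
densities and the entropies that occur are finite: read $P$ as a density, $H$
as a differential entropy, and \eqref{eq:jensen} as a bound on a density. This
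covers Gaussian networks with Gaussian inputs and additive Gaussian
quantization noise, with no discretization step. To meet an average power
constraint, choose $\E[|X_i|^2]$ below the limit and send zeros in place of an
input word that exceeds it. By the law of large numbers, such a replacement
occurs with vanishing probability.

\section{Concluding Remarks}
\label{sec:concl}

The SNNC theorem follows from one lower bound for the true words,
\eqref{eq:jensen}, one upper bound for the wrong words, \eqref{eq:markov}, and
the choice of a maximizer. The upper bound holds whether or not the index
taken from the list is true. For this reason the decoder needs no
initialization, and backward, sliding window and joint decoding can share one
analysis.

\begin{thebibliography}{99}

\bibitem{CEG}
T.~M. Cover and A.~El~Gamal, ``Capacity theorems for the relay channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~25, no.~5, pp.~572--584, 1979.

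\bibitem{ADT}
A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network
information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory},
vol.~57, no.~4, pp.~1872--1905, 2011.

\bibitem{LKEC}
S.~H. Lim, Y.-H. Kim, A.~El~Gamal, and S.-Y. Chung, ``Noisy network coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, pp.~3132--3152, 2011.

\bibitem{YA}
M.~H. Yassaee and M.~R. Aref, ``Slepian--Wolf coding over cooperative relay
networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, 2011;
arXiv:0910.3509.

\bibitem{WX}
X.~Wu and L.-L. Xie, ``On the optimal compressions in the compress-and-forward
relay schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, 2013;
arXiv:1009.5959.

\bibitem{KH}
G.~Kramer and J.~Hou, ``On message lengths for noisy network coding,'' in
\emph{Proc. IEEE Inf. Theory Workshop}, Paraty, Brazil, 2011.

\bibitem{HK}
J.~Hou and G.~Kramer, ``Short message noisy network coding with a
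decode-forward option,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~1,
pp.~89--107, 2016; arXiv:1304.1692 (we refer to the version of August 2013).

\bibitem{EK}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge
University Press, 2011.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot
achievability results in network information theory,'' in \emph{Proc. IEEE
Int. Symp. Inf. Theory}, 2013; arXiv:1303.0696.

\bibitem{SCP}
E.~C. Song, P.~Cuff, and H.~V. Poor, ``The likelihood encoder for lossy
compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4,
pp.~1836--1849, 2016.

\bibitem{Shannon}
C.~E. Shannon, ``Certain results in coding theory for noisy channels,''
\emph{Inf. Control}, vol.~1, no.~1, pp.~6--25, 1957.

\bibitem{MK}
A.~S. Motahari and A.~K. Khandani, ``To decode the interference or to consider
it as noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~3, 2011;
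arXiv:0711.3176.

\end{thebibliography}

\end{document}
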